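\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newcommand{\rd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\supp{\textnormal{supp\,}}

\begin{document}

\title{A short proof that a family of nonlocal energies has minimizers supported on two intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the energy of a probability measure on the real line with repulsive potential $-\frac{|x|^b}{b}$, $1<b<2$, and external potential $\frac{x^4}{4}$. Using an iterated balayage algorithm, Damelin and Shu proved that the minimizer is supported on two intervals, and that its density is an explicit singular weight times a strictly positive $C^1$ function. We give a short, self-contained proof of this theorem, with $C^1$ improved to real analytic. The key observation is that a certain fourth-order Euler operator, applied to the generated potential, is negative at every $x>0$ outside the support. The shape of the support then follows from the mean value theorem, and the same sign gives the positivity of the density.
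\end{abstract}

\section{Introduction}

Let $1<b<2$, and let $\cM_c(\mathbb{R})$ be the set of probability measures on $\mathbb{R}$ with compact support. The subject of this paper is the interaction energy
\begin{equation}
    \cE[\rho] = \frac{1}{2}\int_{\mathbb{R}}(\cW*\rho)\rd\rho + \int_{\mathbb{R}}\cU\rd\rho\,,\qquad \cW(x) = -\frac{|x|^b}{b},\quad \cU(x) = \frac{x^4}{4}\,,
\end{equation}
for $\rho\in\cM_c(\mathbb{R})$. We begin with the standard facts about its minimizer.

\begin{proposition}\label{prop_EL}
    The energy $\cE$ has exactly one minimizer $\rho$ in $\cM_c(\mathbb{R})$. It is even, and for some $C_0\in\mathbb{R}$ the function $u:=\cW*\rho+\cU-C_0$ satisfies
    \begin{equation}\label{EL}
        u\ge 0\quad\textnormal{on }\mathbb{R},\qquad u=0\quad\textnormal{on }\supp\rho\,.
    \end{equation}
\end{proposition}

\begin{proof}
Write $\cE[\rho]=\frac12\iint G\rd\rho\rd\rho$, where $G(x,y)=\cW(x-y)+\cU(x)+\cU(y)$ is continuous and bounded below by $\frac18(x^4+y^4)-C$. By tightness and lower semicontinuity, this functional has a minimizer $\rho$ among all probability measures, and $\rho$ has a finite fourth moment. Hence $\cV=\cW*\rho+\cU$ is continuous and tends to $+\infty$ at infinity. Differentiating $\cE[(1-t)\rho+t\delta_x]$ at $t=0^+$ gives $\cV(x)\ge C_0:=\int\cV\rd\rho$ for every $x$. Equality must hold $\rho$-a.e., hence on $\supp\rho$. This proves \eqref{EL} and shows that $\supp\rho$ is compact.

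If $\tilde\rho\in\cM_c(\mathbb{R})$ and $\mu=\tilde\rho-\rho\ne0$, then
\[
    \cE[\tilde\rho]-\cE[\rho]=\int u\rd\tilde\rho+\frac12\int(\cW*\mu)\rd\mu>0\,,
\]
by \eqref{EL} and the classical Lemma \ref{lem_pd}(i) below. So the minimizer is unique, and therefore even.
\end{proof}

The range $1<b<2$ lies between two explicit cases, see \cite{DS25}:
\begin{itemize}
    \item for $b=1$, the minimizer $\frac32x^2\chi_{[-1,1]}$ fills an interval;
    \item for $b=2$, the minimizer $\frac12(\delta_{-1}+\delta_1)$ sits on two points.
\end{itemize}
Our goal is a simple proof of the following description of the intermediate range.

\begin{theorem}\label{thm_main}
    Let $1<b<2$, and let $\rho$ be the minimizer of $\cE$. There are $R_2>R_1>0$, depending on $b$, such that
    \begin{equation}\label{supp}
        \supp\rho = [-R_2,-R_1]\cup [R_1,R_2]\,.
    \end{equation}
    Moreover, $\rho$ has an integrable density, and
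    \begin{equation}\label{quot}
        \rho(x)\cdot \big((R_2^2-x^2)(x^2-R_1^2)\big)^{\frac{b-1}{2}}
    \end{equation}
    extends to a real analytic and strictly positive function on $\supp\rho$, endpoints included.
\end{theorem}

With $C^1$ in place of real analytic, this is the main theorem of Damelin and Shu \cite[Theorem 1.2]{DS25}.

From now on, $\rho$ and $u$ are as in Proposition \ref{prop_EL}, and $C$ is a positive constant that may change from line to line. We set
\begin{equation}
    s=2-b\in(0,1),\qquad \alpha=\frac{b-1}{2}\in\Big(0,\frac12\Big),\qquad W(x)=|x|^{-s}\,,
\end{equation}
with $W(0)=+\infty$. Thus $s+2\alpha=1$ and $\cW''=-(1-s)W$.

\subsection{Motivation and the earlier proof}

For several families of power-law energies on $\mathbb{R}^d$, the support of the minimizer is a ball in one range of parameters \cite{CS23} and a sphere in another \cite{FM25,CMSVW24}. Annuli are expected in between, and Theorem \ref{thm_main} is a one-dimensional model of this transition.

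The only earlier proof that we know of is the one in \cite{DS25}. It builds a family of signed steady states on the sets $\{\lambda\le|x|\le1\}$, and establishes their regularity, their continuity in $\lambda$ and their behavior as $\lambda\to1$. The first positive member of the family is then reached by a variant of the iterated balayage algorithm of Kuijlaars and Dragnev \cite{KD99}. Finally, a larger $\lambda$ is selected by the intermediate value theorem, and the Euler-Lagrange conditions are checked for the rescaled measure. The argument relies on a monotonicity lemma of Dragnev, Orive, Saff and Wielonsky \cite[Lemma 6.4]{DOSW25} for balayage onto two intervals, and on Wallin's results \cite{Wal65} about the boundary behavior of equilibrium measures. We work with the minimizer directly, and none of these steps or results is needed.

\subsection{Maximum principles in vacuum regions}

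Excluding gaps in the support by a differential inequality is an old idea. For the logarithmic kernel, it shows that the support is an interval if the external field $U$ is convex, or if the problem is posed on a half-line and $xU'(x)$ is increasing \cite[Theorem IV.1.10]{ST97}. The method closest to ours is the fourth-order version of Carrillo and Shu \cite{CS23}, which uses the sign of the bi-Laplacian of the generated potential.

As explained in \cite[Section 1.1]{DS25}, that sign condition cannot hold when the support has a hole around the origin, since it would exclude this hole as well. Our contribution is to replace $\frac{\mathrm{d}^4}{\mathrm{d}x^4}$ by the Euler operator
\begin{equation}\label{L}
    L=\theta(\theta-b)(\theta-2)(\theta-4),\qquad \theta=x\frac{\mathrm{d}}{\mathrm{d}x}\,.
\end{equation}
This operator degenerates at the origin, and it excludes every gap except the central one.

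\subsection{Sketch of proof and outline}

In Section \ref{sec_supp} we prove \eqref{supp}. The second-order condition at a minimum of $u$ shows that $0\notin\supp\rho$, and the binomial series shows that $Lu<0$ on $(0,\infty)\setminus\supp\rho$. A nonnegative function with $Lu<0$ on an interval cannot have a double zero at both ends, so there are no gaps in $(0,\infty)$.

Section \ref{sec_known} contains three classical facts, with proofs that do not depend on the rest of the paper. In Section \ref{sec_main} we use them to write the density as a weight times an analytic function $h$. A zero of $h$ would give $u$ a zero of order at least four, which the sign of $L$ again forbids.

\section{Reduction to a steady state on two intervals}\label{sec_supp}

Since $b>1$, the function $u$ is $C^1$ on $\mathbb{R}$, and it is smooth outside $\supp\rho$. By \eqref{EL},
\begin{equation}\label{double}
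    u=u'=0\quad\textnormal{on }\supp\rho\,.
\end{equation}
The first lemma is the corresponding second-order condition. The use of Fatou's lemma for this purpose is taken from \cite[Section 3.2]{BCLR13}.

\begin{lemma}\label{lem_second}
    For every $x\in\supp\rho$,
    \begin{equation}\label{second}
        (1-s)(W*\rho)(x)\le 3x^2\,,
    \end{equation}
    with equality at interior points of $\supp\rho$. In particular, $0\notin\supp\rho$ and $\rho$ has no atoms.
\end{lemma}

\begin{proof}
Let $D_\epsilon f(x)=\epsilon^{-2}\big(f(x+\epsilon)+f(x-\epsilon)-2f(x)\big)$ and $W_\epsilon=-D_\epsilon\cW$. Then $W_\epsilon\ge0$ by the concavity of $\cW$, and $W_\epsilon\to(1-s)W$ as $\epsilon\to0^+$ at every point, including $0$. Also $W_\epsilon\le CW$, because $W_\epsilon(x)=W(x)W_{\epsilon/|x|}(1)$ for $x\ne0$, and $W_\tau(1)$ is bounded for $\tau\in(0,\infty)$.

If $x\in\supp\rho$, then $D_\epsilon u(x)\ge0$ by \eqref{EL}, that is,
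\begin{equation}\label{second_eps}
    (W_\epsilon*\rho)(x)\le D_\epsilon\cU(x)\,.
\end{equation}
Fatou's lemma gives \eqref{second}. At an interior point, \eqref{second_eps} is an equality for small $\epsilon$. Since $(W*\rho)(x)$ is now known to be finite, dominated convergence gives equality in \eqref{second}. The last assertion holds because $W*\rho$ is positive everywhere, and infinite at an atom.
\end{proof}

For $x,y>0$, denote $k(x,y)=\cW(x-y)+\cW(x+y)$. We let the operator $L$ of \eqref{L} act in the variable $x$. The next lemma is the key to the paper.

\begin{lemma}\label{lem_L}
    We have $Lk(x,y)<0$ for all $x,y>0$ with $x\ne y$. As a consequence,
    \begin{equation}\label{Lu}
        Lu<0\quad\textnormal{on }(0,\infty)\setminus\supp\rho\,.
    \end{equation}
\end{lemma}

\begin{proof}
The binomial series gives
\begin{equation}
    k(x,y)=-\frac2b\sum_{n=0}^\infty\binom{b}{2n}\cdot
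    \begin{cases}
        x^{2n}y^{b-2n}, & x<y\,,\\
        x^{b-2n}y^{2n}, & x>y\,,
    \end{cases}
\end{equation}
and both series can be differentiated term by term. Every $\binom{b}{2n}$ is positive, since for $n\ge1$ the product $b(b-1)\cdots(b-2n+1)$ has exactly $2n-2$ negative factors. Next,
\[
    Lx^\lambda=P(\lambda)x^\lambda,\qquad P(\lambda)=\lambda(\lambda-b)(\lambda-2)(\lambda-4)\,.
\]
The polynomial $P$ is negative only on $(0,b)\cup(2,4)$, and this set contains none of the exponents $2n$ and $b-2n$. Moreover, $P(2n)>0$ and $P(b-2n)>0$ for $n\ge3$. Hence $Lk<0$.

Since $L1=L\cU=0$, $\rho$ is even and $0\notin\supp\rho$, we obtain $Lu(x)=\int_{(0,\infty)}Lk(x,y)\rd\rho(y)<0$ for $x>0$ outside $\supp\rho$.
\end{proof}

It follows that $u$ cannot have four zeros, counted with multiplicity, placed as in (a) or (b) below. The argument is an instance of P\'olya's generalized mean value theorem \cite{Pol22}.

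\begin{lemma}\label{lem_four}
    Let $0<x_1<x_2$, and suppose that $(x_1,x_2)$ is disjoint from $\supp\rho$. Then neither of the following can occur:
    \begin{enumerate}
        \item[(a)] $u=u'=0$ at both $x_1$ and $x_2$;
        \item[(b)] $u$ is $C^3$ near one of $x_1,x_2$, and $u=u'=u''=u'''=0$ at that point.
    \end{enumerate}
\end{lemma}

\begin{proof}
Put $(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(0,b,2,4)$, $u_0=u$, and
\[
    u_j=(\theta-\lambda_j)u_{j-1}=x^{\lambda_j+1}\big(x^{-\lambda_j}u_{j-1}\big)',\qquad j=1,2,3,4\,,
\]
so that $u_4=Lu$. The mean value theorem for $x^{-\lambda_j}u_{j-1}$ gives the following rule. If the sign of $u_{j-1}$ goes up from one point to a later one, in the order $-,0,+$, then $u_j>0$ somewhere strictly between them. If it goes down, then $u_j<0$ somewhere strictly between them.

By \eqref{Lu}, $u$ is not identically zero on $(x_1,x_2)$, so it is positive at some point there. Applying the rule four times, we find points, listed from left to right, at which $u_j$ has the following signs. Each $0$ is a value at an endpoint, supplied by the hypothesis.
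\[
\begin{array}{c|c|c|c}
 & \textnormal{(a)} & \textnormal{(b) at }x_1 & \textnormal{(b) at }x_2\\ \hline
 u_0 & (0,+,0) & (0,+) & (+,0)\\
 u_1 & (0,+,-,0) & (0,+) & (-,0)\\
 u_2 & (+,-,+) & (0,+) & (+,0)\\
 u_3 & (-,+) & (0,+) & (-,0)\\
 u_4 & (+) & (+) & (+)
\end{array}
\]
In each case $Lu>0$ somewhere in $(x_1,x_2)$, which contradicts \eqref{Lu}.
\end{proof}

\begin{proposition}\label{prop_supp}
    There are $R_2>R_1>0$ for which \eqref{supp} holds, and
    \begin{equation}\label{steady}
        (W*\rho)(x)=\frac{3x^2}{1-s}\,,\qquad R_1<x<R_2\,.
    \end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem_second} and symmetry, $S=\supp\rho\cap(0,\infty)$ is compact and has more than one point. Let $R_1=\min S$ and $R_2=\max S$. A component $(x_1,x_2)$ of $[R_1,R_2]\setminus S$ would have both endpoints in $S$, which is impossible by \eqref{double} and Lemma \ref{lem_four}(a). Thus $S=[R_1,R_2]$, and \eqref{steady} is the equality case of \eqref{second}.
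\end{proof}

\begin{remark}
    The same proof gives \eqref{supp} for $\cU(x)=\frac{|x|^a}{a}$ with any $a>2$. Choose an integer $m\ge1$ with $2m\le a\le 2m+2$, and replace the roots $2,4$ of $P$ by $2m,2m+2$. Then $Lk<0$ as before, and $L\cU=P(a)\cU\le0$. The right-hand side of \eqref{second} becomes $\cU''(x)$, which still vanishes at $0$.
\end{remark}

\section{Some known results and their proofs}\label{sec_known}

The first fact is the positive definiteness of the Riesz kernels, cf.\ \cite{Lan72}.

\begin{lemma}\label{lem_pd}
    Let $\mu\ne0$ be a finite signed measure on $\mathbb{R}$ with compact support.
    \begin{enumerate}
        \item[(i)] If $\mu(\mathbb{R})=0$, then $\int(\cW*\mu)\rd\mu>0$.
        \item[(ii)] If $\int(W*|\mu|)\rd|\mu|<\infty$, then $\int(W*\mu)\rd\mu>0$.
    \end{enumerate}
\end{lemma}

\begin{proof}
A Gaussian has a positive Fourier transform, and therefore $\iint e^{-t(x-y)^2}\rd\mu(x)\rd\mu(y)>0$ for all $t>0$. Both claims now follow from Fubini's theorem and the scaling identities
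\[
    \cW(x)=C\int_0^\infty\big(e^{-tx^2}-1\big)t^{-\frac b2-1}\rd t,\qquad W(x)=C\int_0^\infty e^{-tx^2}t^{\frac s2-1}\rd t\,.\qedhere
\]
\end{proof}

For an interval $I=[R_1,R_2]$, let $\omega(t)=|(t-R_1)(t-R_2)|^{-\alpha}$. For $g$ continuous on $I$, define
\begin{equation}
    T[g](x)=\frac{\sin\pi\alpha}{\pi}\int_I W(x-t)g(t)\omega(t)\rd t,\qquad R_1<x<R_2\,.
\end{equation}
Item (i) of the next lemma is M.~Riesz's formula \cite{Rie38} for the balayage of a point mass onto one interval, and item (ii) goes back to P\'olya and Szeg\H{o} \cite{PS31}. We obtain both from one contour integral, in the manner of Carleman \cite{Car22}.

\begin{lemma}\label{lem_T}
    The operator $T$ has the following properties.
    \begin{enumerate}
        \item[(i)] If $y<R_1$, then $T\big[\frac{1}{t-y}\big](x)=\omega(y)W(x-y)$.
        \item[(ii)] For every $n\ge0$, $T[t^n]$ is a polynomial of degree exactly $n$.
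    \end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in(R_1,R_2)$. Using principal branches, let
\[
    F(z)=(z-x)^{-s}(z-R_1)^{-\alpha}(z-R_2)^{-\alpha}\,.
\]
Since $s+2\alpha=1$, both boundary values of $F$ at a point $y<R_1$ equal $-\omega(y)W(x-y)$. So $F$ extends holomorphically to $\mathbb{C}\setminus I$, and it vanishes at infinity. The argument of $F(t\pm i0)$ is $\mp\pi\alpha$ for $x<t<R_2$, and $\mp\pi(1-\alpha)$ for $R_1<t<x$. In both cases,
\[
    F(t+i0)-F(t-i0)=-2i\sin(\pi\alpha)\,W(x-t)\omega(t)\,.
\]
The three singularities of $F$ have order less than one, so the contour in Cauchy's formula can be collapsed onto $I$. This gives
\begin{equation}\label{cauchy}
    F(z)=\frac{1}{2\pi i}\int_I\frac{F(t+i0)-F(t-i0)}{t-z}\rd t=T\Big[\frac{1}{z-t}\Big](x),\qquad z\notin I\,.
\end{equation}
Taking $z=y$ proves (i). For large $z>0$, multiplying \eqref{cauchy} by $z$ gives
\[
    \sum_{n=0}^\infty T[t^n](x)\,z^{-n}=\Big(1-\frac xz\Big)^{-s}\Big(1-\frac{R_1}{z}\Big)^{-\alpha}\Big(1-\frac{R_2}{z}\Big)^{-\alpha}\,.
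\]
The coefficient of $z^{-n}$ on the right is a polynomial in $x$ with leading term $\binom{-s}{n}(-x)^n$, which proves (ii).
\end{proof}

The last fact describes how convolution with $\cW$ improves regularity.

\begin{lemma}\label{lem_reg}
    Let $\mu$ be a finite measure with compact support, and let $m\ge1$. Suppose that, near $x_0$, $\mu$ has a density $f$ whose distributional derivatives of order $0,\dots,m$ are functions bounded in absolute value by $C|x-x_0|^{-\alpha}$. Then $\cW*\mu$ is $C^{m+2}$ near $x_0$.
\end{lemma}

\begin{proof}
Let $\phi$ be a smooth cutoff with small support, equal to $1$ near $x_0$. Then $\cW*((1-\phi)\mu)$ is smooth near $x_0$, and in the sense of distributions
\[
    \big(\cW*(\phi f)\big)^{(m+2)}=-(1-s)\,W*(\phi f)^{(m)}\,.
\]
Since $\alpha+s<1$, there are conjugate exponents $p,q$ with $\alpha p<1$ and $sq<1$. The right-hand side is the convolution of a function in $L^q_{\rm loc}$ with a compactly supported function in $L^p$, so it is continuous.
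\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

Proposition \ref{prop_supp} gives \eqref{supp}, so it remains to study $\rho$ on $I=[R_1,R_2]$.

\medskip
{\bf Step 1: a formula for the density.} By Lemma \ref{lem_T}(ii), there is a real quadratic polynomial $Q$ with $T[Q](x)=\frac{3x^2}{1-s}$. The function
\begin{equation}
    h(t)=\frac{\sin\pi\alpha}{\pi}\Big(Q(t)-\int_{[-R_2,-R_1]}\frac{\mathrm{d}\rho(y)}{\omega(y)(t-y)}\Big)
\end{equation}
is real analytic on $(0,\infty)$. For $R_1<x<R_2$, Fubini's theorem, Lemma \ref{lem_T}(i) and \eqref{steady} give
\[
    \big(W*(h\omega\chi_I)\big)(x)=\frac{3x^2}{1-s}-\int_{[-R_2,-R_1]}W(x-y)\rd\rho(y)=\big(W*(\rho\chi_I)\big)(x)\,.
\]
Thus the signed measure $\mu=\rho\chi_I-h\omega\chi_I$ satisfies $W*\mu=0$ on $(R_1,R_2)$. It is concentrated on this open interval, because $\rho$ has no atoms. Also, $W*|\mu|\le W*\rho+CT[1]$ is bounded there. Lemma \ref{lem_pd}(ii) forces $\mu=0$, that is,
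\begin{equation}\label{density}
    \rho=h\omega\quad\textnormal{on }I\,.
\end{equation}
In particular, $\rho$ has an integrable density, and $h\ge0$ on $I$.

\medskip
{\bf Step 2: $h$ does not vanish at the endpoints.} Suppose $h(R_1)=0$. Then near $R_1$ the density of $\rho$ is $(x-R_1)_+^{1-\alpha}$ times a smooth function. By Lemma \ref{lem_reg} with $m=1$, $u$ is $C^3$ near $R_1$. Since $u=0$ on $I$, we get $u=u'=u''=u'''=0$ at $R_1$. This contradicts Lemma \ref{lem_four}(b) on $(R_1/2,R_1)$. The same argument on $(R_2,2R_2)$ excludes $h(R_2)=0$.

\medskip
{\bf Step 3: $h$ does not vanish in the interior.} Suppose $h(x_0)=0$ with $R_1<x_0<R_2$. Then $h'(x_0)=0$, since $h\ge0$. Split $\rho$ into the two nonzero even measures
\[
    \rho_1=\rho\chi_{\{|x|<x_0\}},\qquad \rho_2=\rho\chi_{\{|x|>x_0\}}\,.
\]
Near $x_0$, their densities are smooth multiples of $(x_0-x)_+^2$ and $(x-x_0)_+^2$. By Lemma \ref{lem_reg} with $m=2$, both $\cW*\rho_1$ and $\cW*\rho_2$ are $C^4$ near $x_0$. We approach $x_0$ from outside $\supp\rho_1$, where differentiation under the integral is allowed. Lemma \ref{lem_L} and Fatou's lemma, applied to $-Lk>0$, give
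\[
    L(\cW*\rho_1)(x_0)=\lim_{x\to x_0^+}\int_{(0,x_0)}Lk(x,y)\rd\rho(y)\le\int_{(0,x_0)}Lk(x_0,y)\rd\rho(y)<0\,.
\]
Likewise $L(\cW*\rho_2)(x_0)<0$, by letting $x\to x_0^-$. Adding the two inequalities, we get $Lu(x_0)<0$. This is impossible, because $u=0$ near $x_0$.

\medskip
Hence $h>0$ on $I$. By \eqref{density} and symmetry, the function \eqref{quot} equals
\[
    h(|x|)\big((|x|+R_1)(|x|+R_2)\big)^{\alpha}\,,
\]
which is real analytic and strictly positive on all of $\supp\rho$. This completes the proof. \qed

\begin{remark}[Comparing this section with \cite{DS25}]
    Several devices used here also occur in \cite{DS25}. Equation \eqref{steady} is the starting point of their Section 2. Their Lemma 3.5, on equilibrium measures without external field, sweeps the other intervals onto $I$ as in Step 1, and excludes an interior zero by differentiating the potential there. The gain of one derivative in Step 2 appears in Item 3 of their Proposition 6.1. In \cite{DS25} these devices act on auxiliary measures. Lemma \ref{lem_L} is what allows us to apply them to the minimizer itself.
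\end{remark}

\end{document}
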